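\documentclass[a4paper,twoside]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{lab}[prop]{}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{{\mathbb{C}}}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\x}{{\mathtt{x}}}
\newcommand{\F}{{\mathcal{F}}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Sum of squares length by restriction to lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p(n,2d)$ be the largest number of squares required by a sum of
squares of degree $d$ forms in $n$ real variables. We give a short
elementary proof of Scheiderer's theorem
$p(3,2d)\in\{d+1,\,d+2\}$. The lower bound is found by restricting one
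explicit form to $d+1$ lines. For every $n\ge3$ the same computation
shows that $p(n,2d)$ has order of growth $d^{(n-1)/2}$, which for
$n\ge4$ he had derived from a conjecture of Iarrobino and Kanev. We
also shorten the proof of $p(3,6)=4$ and $p(4,4)=5$.
\end{abstract}

\maketitle


\section*{Introduction}

How many squares does it take to write down a sum of squares? For real
rational functions, Pfister \cite{pf} found a bound that depends only
on the number of variables. For polynomials in two or more variables
there is no such bound \cite{cdlr}, and the degree has to be taken
into account. One is led to the largest number $p(n,2d)$ of squares
required by a sum of squares of forms of degree $d$ in
$\R[x_1,\dots,x_n]$. Hilbert \cite{hi} showed $p(3,4)=3$. The general
upper bounds are $p(n,2d)=O(d^{(n-1)/2})$, due to Choi, Lam and
Reznick \cite{clr}, and $p(3,2d)\le d+2$, due to Leep \cite{lp}.

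Scheiderer \cite{sch} found lower bounds of the same size. His main
theorem for ternary forms says
$$d+1\>\le\>p(3,2d)\>\le\>d+2.$$
The proof of the lower bound rests on the Hilbert function of the
square of the ideal of general points in the plane, computed by
Iarrobino and Kanev \cite{ik}. For $n\ge4$ this function is the
subject of a conjecture in \cite{ik}, and assuming the conjecture he
showed that $p(n,2d)$ grows like $d^{(n-1)/2}$. A second proof of the
ternary bound was given by Blekherman, Sinn, Smith and Velasco
\cite{bssv}, as an application of quadratic persistence, an invariant
that records the quadrics surviving inner projections of a variety.
The exact value $p(3,2d)=d+1$ was obtained for $d=4,5,6$ in
\cite{bds}, and for all $d\ge2$ in the recent preprint \cite{zhu},
which takes Scheiderer's lower bound as an input. We use none of these
results.

Our first aim is a direct proof of the lower bound. We write down a
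ternary form $f$ and a set of $d+1$ lines. Any representation of $f$
by $r$ squares attaches a unit vector in $\R^r$ to each line, and the
second derivatives of $f$ show that these vectors are orthogonal. This
is the whole argument (Proposition \ref{ternary}). It involves no
ideals of points, no Hilbert functions and no general position
argument beyond the Vandermonde determinant. It also works in any
number of variables, where it gives
$$p(n,2d)\>\ge\>\biggl\lfloor\sqrt{\frac{d+n-2}{n-1}}\biggr\rfloor
^{n-1}.$$
So the order of growth $d^{(n-1)/2}$ holds unconditionally (Theorem
\ref{growth}). We know of no earlier proof of this for $n\ge4$. The
larger leading constant of \cite{sch} still depends on the conjecture,
and for this constant we repeat his short deduction (Corollary
\ref{cond}).

Our second aim is to simplify the proof of the other main result of
\cite{sch}, namely $p(3,6)=4$ and $p(4,4)=5$. We keep its algebraic
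step, and replace the study of a boundary hypersurface by adding one
square at a time.

Section~\ref{secupper} contains the two known upper bounds, with full
proofs. The lower bounds are proved in Section~\ref{seclower}, and the
two exact values in Section~\ref{secexact}. Sources of the individual
ideas are named where they are used.


\section{Review of the upper bounds}\label{secupper}

\begin{lab}
Let $\x=(x_1,\dots,x_n)$, let $\R[\x]_d$ be the space of forms of
degree $d$, and put $N_d=\dim\R[\x]_d=\binom{n+d-1}{n-1}$. Tuples of
forms are regarded as column vectors, and we write
$\langle P,Q\rangle=\sum_ip_iq_i$ and $|P|^2=\langle P,P\rangle$. The
\emph{length} of a sum of squares $f$ of degree $2d$ is the least $r$
such that $f=|P|^2$ for some $P\in(\R[\x]_d)^r$. Thus $p(n,2d)$ is the
largest length that occurs.
\end{lab}

\begin{prop}\label{clrbound}
(Choi, Lam, Reznick \cite{clr})
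$p(n,2d)\le\sqrt{2N_{2d}}$.
\end{prop}

\begin{proof}
Let $f=|P|^2$ have length $r$, where $P=(p_1,\dots,p_r)$. Suppose
$P^\top AP=0$ for a real symmetric matrix $A\ne0$. Scale $A$ so that
its largest eigenvalue is $1$. Then $f=P^\top(I-A)P$, and $I-A$ is
positive semidefinite of rank less than $r$, a contradiction. So the
products $p_ip_j$ ($i\le j$) are linearly independent, whence
$\binom{r+1}2\le N_{2d}$.
\end{proof}

We derive Leep's bound from a known factorization of matrix
polynomials, see Hanselka and Sinn \cite{hs} or Gift and Woerdeman
\cite{gw}. The proof below is the classical method of enlarging a
lattice and then reducing a basis. The passage from $M$ to
$M\oplus(\det M)$ in \ref{leep} is also found in \cite{hs}.

\begin{prop}\label{matrix}
Let $M$ be a symmetric $k\times k$ matrix over $\R[t]$ that is
positive semidefinite at every real point. If $\det M$ is a nonzero
square in $\R[t]$, then $M=C^\top C$ for a $k\times k$ matrix $C$ over
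$\R[t]$.
\end{prop}

\begin{proof}
The diagonal entries of $M$ are nonzero. We use induction on
$\deg\det M$, and then on $\sum_i\deg M_{ii}$. If $v\in\R[t]^k$ has
$v_j=1$, we may replace the $j$-th basis vector of $\R[t]^k$ by $v$.
This preserves $\det M$ and changes only the $j$-th row and column.
Their diagonal entry becomes $v^\top Mv$, and their other entries
become those of $Mv$.

Suppose first that $\det M$ has a root $z\in\C$, with minimal
polynomial $\pi\in\R[t]$. There is a vector $u\ne0$, real if $z$ is
real, such that
$$M(z)u=0\quad\text{and}\quad u^\top M'(z)u=0.$$
Indeed, for real $z$ any real $u\in\ker M(z)$ will do, because
$u^\top Mu$ has a minimum at $z$. If $z$ is not real and
$\dim\ker M(z)\ge2$, use that a complex quadratic form in two
variables has a nontrivial zero. If $\ker M(z)=\C u$, the adjugate of
$M(z)$ is $\lambda uu^\top$ with $\lambda\ne0$, and
$\lambda\,u^\top M'(z)u=(\det M)'(z)=0$ since $\det M$ is a square.
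Now scale $u$ so that some $u_j=1$, and choose $v\in\R[t]^k$ with
$v(z)=u$ and $v_j=1$. Then $\pi$ divides $Mv$ and $\pi^2$ divides
$v^\top Mv$. After the change of basis we can therefore divide the
$j$-th row and the $j$-th column by $\pi$, and induction applies.

Suppose next that $\det M$ is constant. Write $\deg M_{ii}=2m_i$.
Since $M_{ij}^2\le M_{ii}M_{jj}$ on $\R$, we have
$\deg M_{ij}\le m_i+m_j$. If all $m_i$ are zero, $M$ is a constant
positive definite matrix and we are done. Otherwise the matrix formed
by the coefficients of $t^{m_i+m_j}$ in $M_{ij}$ is singular, its
determinant being the coefficient of $t^{2\sum m_i}$ in $\det M$. Take
a real vector $u\ne0$ in its kernel. Among the indices with $u_j\ne0$
choose one with $m_j$ maximal, and scale so that $u_j=1$. With
$v_i=u_it^{m_j-m_i}$ we get $\deg(v^\top Mv)<2m_j$, and induction
applies again.
\end{proof}

\begin{cor}\label{leep}
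(Leep \cite{lp})
$p(3,2d)\le d+2$.
\end{cor}

\begin{proof}
Dehomogenize, and let $0\ne f=|P|^2$ where the entries of $P$ lie in
$\R[t,y]$ and have degree at most $d$. They generate an
$\R[t]$-submodule of $\bigoplus_{i=0}^d\R[t]y^i$, which has a basis
$b=(b_1,\dots,b_k)$ with $k\le d+1$. So $P=Bb$ for a matrix $B$ of
rank $k$ over $\R[t]$. Put $M=B^\top B$, apply Proposition
\ref{matrix} to $M\oplus(\det M)$, and delete the last column of the
factor obtained. This gives $M=C^\top C$ where $C$ has $k+1$ rows.
Hence $f=|Cb|^2$. The entries of $Cb$ have degree at most $d$, since
leading forms cannot cancel in a sum of real squares.
\end{proof}


\section{Lower bounds}\label{seclower}

\begin{lab}
Put $l_i=x_1+ix_2+\cdots+i^{n-1}x_n$ for $i\ge1$. Any $n$ of these
linear forms are linearly independent (Vandermonde). Lines are real
projective lines, which we identify with planes through the origin of
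$\R^n$. We write $\partial_u$ for the derivative in direction
$u\in\R^n$, and $e_1,e_2,\dots$ for standard basis vectors.
\end{lab}

We begin with $n=3$.

\begin{prop}\label{ternary}
For $1\le i\le d+1$ let $p_i=l_1\cdots l_{d+1}/l_i$. Then the ternary
form $f=p_1^2+\cdots+p_{d+1}^2$ has length $d+1$.
\end{prop}

\begin{proof}
Put $P=(p_1,\dots,p_{d+1})$, and let $f=|Q|^2$ with
$Q\in(\R[\x]_d)^r$. On the line $L_i=\{l_i=0\}$ we have $P=p_ie_i$,
and so $|Q|^2=p_i^2$. Now $p_i$ has $d$ distinct real zeros on $L_i$.
Every entry of $Q$ vanishes in these points and has degree $d$.
Therefore
\begin{equation}\label{online}
Q\>=\>p_i\,a_i\quad\text{on }L_i,\quad\text{for a unit vector }
a_i\in\R^r.
\end{equation}
Let $i\ne j$ and $0\ne\xi\in L_i\cap L_j$. Since $P$ and $Q$ vanish at
$\xi$, all $u,\,w\in\R^n$ satisfy
\begin{equation}\label{hessian}
\bigl\langle\partial_uQ(\xi),\,\partial_wQ(\xi)\bigr\rangle\>=\>
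\tfrac12\,\partial_u\partial_wf(\xi)\>=\>
\bigl\langle\partial_uP(\xi),\,\partial_wP(\xi)\bigr\rangle.
\end{equation}
Take $u\in L_i$ and $w\in L_j$, neither a multiple of $\xi$. Then
\eqref{hessian} reads
$\lambda\langle a_i,a_j\rangle=\lambda\langle e_i,e_j\rangle$, where
$\lambda=\partial_up_i(\xi)\,\partial_wp_j(\xi)$ is nonzero because
the zeros are simple. So $a_1,\dots,a_{d+1}$ are orthonormal in
$\R^r$, and $r\ge d+1$.
\end{proof}

Together with Corollary \ref{leep} this proves \cite{sch}
Theorem~3.6:

\begin{thm}\label{main}
$d+1\le p(3,2d)\le d+2$ for all $d\ge1$.
\qed
\end{thm}

\begin{rem}
The set $Z$ of the $\binom{d+1}2$ points $L_i\cap L_j$ is a classical
object, known as a star configuration \cite{ghm}. As far as we recall,
it also figures in the proof in \cite{bssv}, and we claim no novelty
for choosing it. The idea of forcing a large length by many real zeros
is Scheiderer's.

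His statement on general points (\cite{sch} Proposition~3.3) is not
needed here, but it follows from the same computation. A form $q$ of
degree $d$ vanishing on $Z$ agrees on $L_i$ with a multiple
$\alpha_ip_i$. So $q-\sum_i\alpha_ip_i$ vanishes on $d+1$ lines and is
zero. Thus the forms of degree $d$ through $Z$ have the least possible
dimension $d+1$. If $\sum_{i\le j}\alpha_{ij}p_ip_j=0$, restriction to
$L_i$ gives $\alpha_{ii}=0$, and applying $\partial_u\partial_w$ at
$\xi$ gives $\alpha_{ij}=0$. Both properties persist on a Zariski open
set of configurations. Hence a sum of squares of degree $2d$ that
vanishes in $\binom{d+1}2$ general real points has only one positive
semidefinite Gram matrix.
\end{rem}

\begin{lab}
Now let $n\ge3$ be arbitrary, and put $D=d+n-2$. To every subset $T$
of $\{1,\dots,D\}$ with $n-2$ elements we attach a line and a form of
degree $d$,
$$L_T\>=\>\{l_i=0\text{ for all }i\in T\},\qquad
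p_T\>=\>\prod_{1\le i\le D,\ i\notin T}l_i.$$
On $L_T$ the form $p_T$ has $d$ distinct real zeros, and every other
$p_{T'}$ vanishes identically. Call $T$ and $T'$ \emph{adjacent} if
$|T\cup T'|=n-1$. In this case $L_T$ and $L_{T'}$ meet in a point,
which is a zero of both $p_T$ and $p_{T'}$.

For $n\ge4$ not all pairs are adjacent. We make up for this by tying
many lines together. A \emph{complete system} of size $m$ consists of
$m$ disjoint nonempty families $\F_1,\dots,\F_m$ of such sets $T$,
where each family is connected under adjacency, and any two families
contain an adjacent pair, one member from each. In the language of
graphs, this is a $K_m$ minor.
\end{lab}

\begin{prop}\label{minor}
If $\F_1,\dots,\F_m$ is a complete system, the form
$f=\sum_{c=1}^m\bigl(\sum_{T\in\F_c}p_T\bigr)^2$ has length $m$.
\end{prop}

\begin{proof}
Put $P=\sum_c\sum_{T\in\F_c}p_Te_c$, and let $f=|P|^2=|Q|^2$ with
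$Q\in(\R[\x]_d)^r$. For $T\in\F_c$ we have $P=p_Te_c$ on $L_T$. As in
\eqref{online} it follows that $Q=p_Ta_T$ on $L_T$, for a unit vector
$a_T\in\R^r$. If $T\in\F_c$ and $T'\in\F_{c'}$ are adjacent, then
\eqref{hessian}, applied at the point $L_T\cap L_{T'}$ with $u\in L_T$
and $w\in L_{T'}$, gives
$\langle a_T,a_{T'}\rangle=\langle e_c,e_{c'}\rangle$. For $c=c'$ this
means $a_T=a_{T'}$, so $a_T$ is constant on each family. For $c\ne c'$
it shows that the $m$ resulting unit vectors are orthogonal. Hence
$r\ge m$.
\end{proof}

\begin{prop}\label{grid}
If $b\ge2$ is an integer with $(n-1)b^2\le D$, there is a complete
system of size $b^{n-1}$.
\end{prop}

\begin{proof}
Choose $n-1$ disjoint blocks of $b^2$ elements in $\{1,\dots,D\}$, and
call their Cartesian product the grid. A \emph{row} of the grid is
obtained by prescribing all coordinates but one, and we identify it
with the set $T$ of the $n-2$ prescribed values. Two different rows
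through a common grid point are adjacent. Write $n-1=2h$ or $2h+1$,
identify each of the first $2h$ blocks with $\Z/b^2$, and put
$G=(\Z/b^2)^h$.

If $n-1=2h$, the grid is $G\times G$. For $c\in G$ let $\F_c$ consist
of the rows contained in one of the two sheets $\{c\}\times G$ and
$G\times\{c\}$. The rows in one sheet cover it and form a connected
family. The two sheets meet, so $\F_c$ is connected. A row of $\F_c$
determines $c$, so the families are disjoint. Finally, $\F_c$ and
$\F_{c'}$ both contain a row through $(c,c')$. There are $|G|=b^{2h}$
families.

If $n-1=2h+1$, write the grid as $G\times G\times W$ with
$W=\{1,\dots,b\}^2$, and fix distinct elements $g_1,\dots,g_b$ of $G$.
For $c\in G$ and $1\le i\le b$ let $\F_{c,i}$ consist of the rows
contained in one of the sheets
$$\{c\}\times G\times\{(i,s)\},\qquad
G\times\{c+g_i\}\times\{(s,i)\}\qquad(1\le s\le b),$$
together with the row $\{c\}\times\{c+g_i\}\times W$. This last row
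meets all the sheets, so $\F_{c,i}$ is connected. A row of any of the
three kinds determines $(c,i)$, and rows of different kinds have
different directions, so the families are disjoint. Finally,
$\F_{c,i}$ and $\F_{c',i'}$ both contain a row through
$(c,\,c'+g_{i'},\,(i,i'))$. There are $|G|\,b=b^{2h+1}$ families.
\end{proof}

\begin{thm}\label{growth}
For all $n\ge3$ and $d\ge1$,
$$\biggl\lfloor\sqrt{\frac{d+n-2}{n-1}}\biggr\rfloor^{n-1}\>\le\>
p(n,2d)\>\le\>\sqrt{2N_{2d}}.$$
In particular, given $n$ and $\epsilon>0$, all large $d$ satisfy
$$(\gamma_n-\epsilon)\,d^{(n-1)/2}\><\>p(n,2d)\><\>
(C_n+\epsilon)\,d^{(n-1)/2},$$
where $\gamma_n=(n-1)^{-(n-1)/2}$ and $C_n=\sqrt{2^n/(n-1)!}$.
\end{thm}

\begin{proof}
The lower bound follows from Propositions \ref{minor} and \ref{grid},
being trivial when the integer part is $1$. The upper bound is
Proposition \ref{clrbound}, and $N_{2d}\sim(2d)^{n-1}/(n-1)!$.
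\end{proof}

\begin{rem}
Contracting an edge by forcing two unit vectors to be equal is the
device that makes the Gram dimension of a graph minor monotone, see
Laurent and Varvitsiotis \cite{lv}. Proposition \ref{grid} is modelled
on the known constructions of large complete minors in grids and other
product graphs, see Wood \cite{wo}.
\end{rem}

\begin{lab}\label{ikconj}
The conjecture of Iarrobino and Kanev (\cite{ik} Conjecture 3.25, in
the form of \cite{sch} Conjecture 3.8) asserts the following for
$d\ge3$. If $N_{d-1}\le s<N_d$ and $I$ is the ideal of $s$ general
points of $\P^{n-1}$, then $(I^2)_{2d}$ has codimension
$\max\bigl\{ns,\,N_{2d}-\binom{N_d-s+1}2\bigr\}$ in $\R[\x]_{2d}$.
After Theorem \ref{growth}, all that the conjecture adds to the
asymptotics is a better constant. We have not been able to reach this
constant unconditionally. To cover \cite{sch} Theorem 3.13 in full, we
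include his argument.
\end{lab}

\begin{cor}\label{cond}
Let $n\ge4$. If the conjecture in \ref{ikconj} holds, $\gamma_n$ can
be replaced by $c_n=\sqrt{(2^n-2n)/(n-1)!}$ in Theorem \ref{growth}.
\end{cor}

\begin{proof}
Let $d$ be large, and let $m$ be maximal with
$\binom{m+1}2\le N_{2d}-nN_d$. Then $m\sim c_nd^{(n-1)/2}$. Since
$N_d-N_{d-1}$ has order $d^{n-2}$ and $n\ge4$, the number $s=N_d-m$
satisfies $N_{d-1}\le s<N_d$. For $s$ general real points we have
$I_{d-1}=0$, and $I_d$ has a basis $P=(p_1,\dots,p_m)$. The products
$p_ip_j$ ($i\le j$) span $(I^2)_{2d}$, which by the conjecture has
dimension $\binom{m+1}2$. So they are linearly independent. If
$|P|^2=|Q|^2$, then $Q$ vanishes in the $s$ points. Hence $Q=AP$ for a
real matrix $A$, and $A^\top A$ is the $m\times m$ identity matrix. So
$Q$ has at least $m$ entries.
\end{proof}


\section{Sextics in three and quartics in four variables}
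\label{secexact}

\begin{thm}\label{exact}
$p(3,6)=4$ and $p(4,4)=5$.
\end{thm}

\begin{lab}
Let $(n,d)=(3,3)$ or $(4,2)$, so that $n(d-1)=2d$. We have to show
$p(n,2d)=n+1$. Let $S$ be the image of
$$\phi\colon(\R[\x]_d)^{n+1}\to\R[\x]_{2d},\quad P\mapsto|P|^2.$$
The map $\phi$ is homogeneous and vanishes only at $0$. So it is
proper, and $S$ is closed. Let $\Omega$ be the set of tuples $P$ whose
entries are linearly independent and have no common zero in
$\P^{n-1}(\C)$. It is Zariski open and nonempty.

We need Macaulay's duality for complete intersections (\cite{egh}
Theorem CB8): If $n$ forms of degree $d$ without common complex zero
generate the ideal $J$, then $A=\R[\x]/J$ has
$\dim A_{n(d-1)}=1$, and the multiplication
$A_i\times A_{n(d-1)-i}\to A_{n(d-1)}$ is a perfect pairing. The first
of the next two propositions is \cite{sch} 4.5 and 4.7, with the same
idea of proof. The second goes back to Hilbert \cite{hi}.
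\end{lab}

\begin{prop}\label{submersion}
The map $\phi$ is a submersion on $\Omega$. In particular,
$\phi(\Omega)$ is open in $\R[\x]_{2d}$.
\end{prop}

\begin{proof}
The differential at $P\in\Omega$ has image $\sum_ip_i\,\R[\x]_d$. Let
$J$ be generated by $n$ general real linear combinations of the $p_i$.
These have no common zero. As $\dim J_d=n$, some $p_i$ is nonzero in
$A_d$. By duality $p_iA_d=A_{2d}$, so the differential is onto.
\end{proof}

\begin{prop}\label{singular}
The semi-algebraic set $\Delta$ of forms in $\R[\x]_{2d}$ with a
nonreal singular point has codimension at least two.
\end{prop}

\begin{proof}
In suitable real coordinates, a given nonreal point is
$(1:\sqrt{-1}:0:\cdots:0)$. Write
$f\equiv f_0+\sum_{j\ge3}x_jf_j$ modulo $(x_3,\dots,x_n)^2$, where
$f_0$ and the $f_j$ are forms in $x_1,x_2$. Then $f$ is singular at
this point if and only if $(x_1^2+x_2^2)^2$ divides $f_0$ and
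$x_1^2+x_2^2$ divides each $f_j$. These are $2n$ independent linear
conditions, while the point moves in a set of real dimension $2n-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
For $p(n,2d)\le n+1$ it suffices to show that $g+q^2\in S$ whenever
$g\in S$ and $q\in\R[\x]_d$. Fix $q$. The open set $\phi(\Omega)$ is
dense in $S$ and consists of positive definite forms, and
$\Delta+\R q^2$ is nowhere dense by Proposition \ref{singular}. Since
$S$ is closed, we may assume that $g$ is positive definite and not in
$\Delta+\R q^2$. Then $g_t=g+tq^2$ is nonsingular for every $t\ge0$.

Let $t\in[0,1]$ be maximal with $g_t\in S$, say $g_t=|P|^2$. The
entries of $P$ have no common zero, as this would be a singular point
of $g_t$. If they are linearly independent, $g_t$ is an interior point
of $S$ by Proposition \ref{submersion}, and so $t=1$. If they are
dependent, $g_t$ is a sum of $n$ squares, and so
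$g_1=g_t+(1-t)q^2$ is a sum of $n+1$ squares. In either case
$g+q^2\in S$.

The lower bound is the dimension count of \cite{clr}. Consider the map
$P\mapsto|P|^2$ on $(\R[\x]_d)^n$. At a tuple with independent
entries, its differential kills the $\binom n2$ independent vectors
$p_ie_j-p_je_i$. So its rank is everywhere at most $nN_d-\binom n2$.
This number is $27$ resp.\ $34$, while $N_{2d}$ is $28$ resp.\ $35$.
By Sard's theorem, the sums of $n$ squares cannot fill the open set
$\phi(\Omega)$.
\end{proof}

\begin{rem}
Following a path of nonsingular forms is Hilbert's method, and it is
used in \cite{sch} and in \cite{bssv} Section~2 as well. The
difficulty is that the path may run into a sum of $n$ squares, where
$\phi$ has a critical value. Scheiderer excludes this at a general
point of the boundary of $S$, by examining the tangent hyperplane and
adding a suitable square. Here the path itself consists in adding a
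square, so that meeting a sum of $n$ squares finishes the proof.
\end{rem}


\end{document}
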